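\documentclass{amsart}
\usepackage{amssymb, amsmath}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Simplicity of $k$-graph algebras via scalar matrices]{Simplicity of higher-rank graph $C^*$-algebras via scalar matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L05}
\keywords{Graph algebra, $k$-graph, simplicity, uniqueness theorem}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Robertson and Sims
that the $C^*$-algebra of a row-finite $k$-graph with no sources is simple if
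and only if the graph is cofinal and has no local periodicity. The main step
compares the norm of a polynomial in the generators with the norm of a finite
scalar matrix. This replaces the analysis of the AF core and the faithful
conditional expectation used in earlier direct proofs, and requires no
groupoids.
\end{abstract}

\maketitle

\section{Introduction}

For a row-finite directed graph $E$ with no sources, simplicity of $C^*(E)$
comes down to two separate facts \cite{KPR, BPRS}:
\begin{enumerate}\renewcommand{\theenumi}{\arabic{enumi}}
\item\label{it:first} each nonzero ideal contains a vertex projection exactly
    when each cycle of $E$ has an entrance; and
\item\label{it:second} no proper ideal contains a vertex projection exactly
    when $E$ is cofinal.
\end{enumerate}
Kumjian and Pask \cite{KP} introduced $k$-graphs and showed, using a groupoid
model, that an aperiodic cofinal $k$-graph has a simple $C^*$-algebra.
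Robertson and Sims \cite{RS} proved the converse, and replaced aperiodicity by
the equivalent condition of having no local periodicity. Their proof quotes
the Cuntz--Krieger uniqueness theorem and the classification of gauge-invariant
ideals from \cite{RSY}. The uniqueness theorem, which is the analogue of the
sufficiency in~\eqref{it:first}, is where the difficulty lies.

The simplest earlier proof known to us is the direct one of Hazlewood, Raeburn,
Sims and Webster \cite[Section~6]{HRSW}; see also \cite{LS} for finitely
aligned graphs and \cite[Section~5]{Rae} for twisted algebras. It follows the
pattern set by Cuntz \cite{C}. One integrates the gauge action to get a faithful
conditional expectation onto the core. One shows that the core is AF, so that a
representation which kills no vertex projection is injective on it. Finally, one
uses aperiodicity to build a compression which removes the terms of nonzero
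degree from a polynomial while preserving the norm of the rest. Other approaches
use \'etale groupoids \cite{BCFS, St} or unique extensions of states \cite{BNR},
and give more general results at the cost of more machinery.

Here we replace those three steps by one computation. If $a$ is a polynomial in
the generators and their adjoints, and $\nu$ is a long path, then $as_\nu$ is a
linear combination of generators $s_\mu$. Let $C_N$ be the matrix of
coefficients obtained as $d(\nu)$ runs through a cube of side $N$. In the absence
of local periodicity, every quotient map $q$ which kills no vertex projection
satisfies
\begin{equation}\label{eq:sandwich}
\|C_N\| \le \|q(a)\| \le \|a\| \le (1 + 2L/N)^{k/2}\,\|C_N\|,
\end{equation}
where $L$ depends only on $a$. So $q$ is isometric. The first inequality comes
from testing $a$ against a single partial isometry, and the last from summing the
Cuntz--Krieger relation over the cube. We never use the core, an expectation, an
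inductive limit, or even the formula expanding $s_\mu^*s_\nu$ over common
extensions. As a by-product, \eqref{eq:sandwich} computes $\|a\|$ with an explicit
error bound.

Theorem~\ref{thm:simple} is the full statement of \cite[Theorem~3.1]{RS}, and
Lemma~\ref{lem:equiv} recovers its formulation in terms of Kumjian and Pask's
aperiodicity condition. Propositions \ref{prp:cofinal} and~\ref{prp:aperiodic}
are the analogues of \eqref{it:second} and~\eqref{it:first}. Beyond the
definitions, we assume only elementary $C^*$-algebra theory.

\vskip0.25em
\textbf{Attribution.} What we believe to be new is the proof of uniqueness
through~\eqref{eq:sandwich}; its ingredients have precedents. Making terms
orthogonal by appending a well-chosen path goes back to Cuntz \cite{C}, and
Lemma~\ref{lem:orthogonal} is an operator form of a lemma of Lewin and Sims
\cite[Section~4]{LS}. Summing over a cube is a F\o lner argument, related to the
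Poisson transforms of Popescu \cite{P} and Skalski and Zacharias \cite{SZ}, and to
the Fock-space approximations of Cuntz algebras in \cite{WZ}. The remaining
arguments are adapted from the literature: those for Lemma~\ref{lem:equiv} and
the necessity of aperiodicity from \cite{RS, LS}, and those for
Proposition~\ref{prp:cofinal} from \cite{KP, BPRS, BCFS}.

\section{Preliminaries}

Our conventions are those of \cite{KP}. We order $\NN^k$ coordinatewise and put
$\one = (1,\dots,1)$. Ideals are closed and two-sided.

\vskip0.25em
\textbf{Higher-rank graphs.} A \emph{$k$-graph} is a nonempty countable category
$\Lambda$ with a functor $d : \Lambda \to \NN^k$ such that, whenever
$d(\lambda) = m + n$, there is exactly one factorisation $\lambda = \mu\nu$ with
$d(\mu) = m$ and $d(\nu) = n$. Morphisms are called paths, and
$\Lambda^n = d^{-1}(n)$. The set $\Lambda^0$ of vertices is identified with the
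set of objects, and $r$ and $s$ denote range and source. For $Z \subseteq \Lambda$,
the sets $vZ$ and $Zv$ consist of the paths in $Z$ with range $v$ and with source
$v$ respectively. The segment of $\lambda$ between degrees $m$ and $n$ is written
$\lambda(m,n)$. The graph is \emph{row-finite with no sources} if every
$v\Lambda^n$ is finite and nonempty.

\vskip0.25em
\textbf{Infinite paths.} An \emph{infinite path} $x$ is a family of paths
$x(m,n) \in \Lambda^{n-m}$, indexed by $m \le n$ in $\NN^k$, with
$x(m,n)x(n,p) = x(m,p)$. Put $x(n) = x(n,n)$ and $r(x) = x(0)$. We write
$\Lambda^\infty$ for the set of infinite paths and $v\Lambda^\infty$ for those with
range $v$. The shifts are given by $\sigma^p(x)(m,n) = x(m+p,n+p)$.

By unique factorisation, $x$ is determined by its initial segments $x(0,p)$, and
if $s(\lambda) = r(x)$ there is a unique infinite path $\lambda x$ which begins
with $\lambda$ and satisfies $\sigma^{d(\lambda)}(\lambda x) = x$. Likewise,
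composable paths $\lambda_1, \lambda_2, \dots$ of degree at least $\one$
concatenate to an infinite path (see \cite[Section~2]{KP}). In particular
$v\Lambda^\infty \ne \emptyset$ when there are no sources.

The graph is \emph{cofinal} if for all $v \in \Lambda^0$ and $x \in \Lambda^\infty$
some $v\Lambda x(n)$ is nonempty. It satisfies the \emph{aperiodicity condition} if
each $v\Lambda^\infty$ contains a path whose shifts $\sigma^n(x)$, $n \in \NN^k$,
are pairwise distinct.

\vskip0.25em
\textbf{The $C^*$-algebra.} For $\Lambda$ row-finite with no sources,
$C^*(\Lambda)$ is the universal $C^*$-algebra on generators $s_\lambda$,
$\lambda \in \Lambda$, subject to:
\begin{itemize}
\item[(CK1)] the $s_v$, $v \in \Lambda^0$, are pairwise orthogonal projections;
\item[(CK2)] $s_\mu s_\nu = s_{\mu\nu}$ if $s(\mu) = r(\nu)$;
\item[(CK3)] $s_\lambda^* s_\lambda = s_{s(\lambda)}$;
\item[(CK4)] $s_v = \sum_{\lambda \in v\Lambda^n} s_\lambda s_\lambda^*$ for
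    $v \in \Lambda^0$ and $n \in \NN^k$.
\end{itemize}
By (CK1) and (CK2), $s_\mu s_\nu = 0$ if $s(\mu) \ne r(\nu)$. By (CK1) and (CK4),
the projections $s_\lambda s_\lambda^*$, $\lambda \in \Lambda^n$, are pairwise
orthogonal for each $n$. Hence if $d(\alpha) \le d(\nu)$, factorising $\nu$ gives
\begin{equation}\label{eq:cancel}
s_\alpha^* s_\nu =
\begin{cases}
s_{\nu'} & \text{if $\nu = \alpha\nu'$,}\\
0 & \text{if $\nu$ does not begin with $\alpha$.}
\end{cases}
\end{equation}

On $\ell^2(\Lambda^\infty)$, with basis $\{\xi_x\}$, put
$S_\lambda \xi_x = \xi_{\lambda x}$ if $s(\lambda) = r(x)$ and
$S_\lambda \xi_x = 0$ otherwise. Then $S_\lambda^*$ sends $\xi_{\lambda x}$ to
$\xi_x$ and kills the other basis vectors. Every infinite path has exactly one
initial segment of each degree, so the $S_\lambda$ satisfy (CK1)--(CK4). They
define the \emph{infinite path representation} $\pi_S$ of $C^*(\Lambda)$. Each
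$S_\lambda$ is nonzero, and therefore so is each $s_\lambda$.

\section{Results}

Throughout this section, $\Lambda$ is a row-finite $k$-graph with no sources.

\begin{dfn}[\cite{RS}]
The graph $\Lambda$ has \emph{no local periodicity} if, whenever $v \in \Lambda^0$
and $m, n \in \NN^k$ are distinct, some $x \in v\Lambda^\infty$ satisfies
$\sigma^m(x) \ne \sigma^n(x)$.
\end{dfn}

\begin{theorem}[Robertson--Sims]\label{thm:simple}
The algebra $C^*(\Lambda)$ is simple if and only if $\Lambda$ is cofinal and has no
local periodicity.
\end{theorem}

We begin by restating the second hypothesis. Condition~\eqref{it:A} below is not
needed for the theorem, and is included to link it with \cite{KP}.

\begin{lemma}\label{lem:equiv}
The following are equivalent.
\begin{enumerate}
\item\label{it:nlp} $\Lambda$ has no local periodicity.
\item\label{it:sep} For any distinct paths $\mu,\nu$ with a common source $v$,
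    there is $x \in v\Lambda^\infty$ with $\mu x \ne \nu x$.
\item\label{it:A} $\Lambda$ satisfies the aperiodicity condition.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:nlp}$\implies$\eqref{it:sep}. Let $m = d(\mu)$ and $n = d(\nu)$. If
$m = n$, any $x \in v\Lambda^\infty$ will do. Otherwise take
$x \in v\Lambda^\infty$ with $\sigma^m(x) \ne \sigma^n(x)$. Then
$\sigma^{m+n}(\mu x) = \sigma^n(x) \ne \sigma^m(x) = \sigma^{m+n}(\nu x)$.

\eqref{it:sep}$\implies$\eqref{it:nlp}. Given $v$ and $m \ne n$, take
$\lambda \in v\Lambda^{m+n}$. The paths $\mu = \lambda(m,m+n)$ and
$\nu = \lambda(n,m+n)$ have different degrees and the same source. So for some $x$
we have $\sigma^m(\lambda x) = \mu x \ne \nu x = \sigma^n(\lambda x)$.

\eqref{it:nlp}$\iff$\eqref{it:A}. Clearly \eqref{it:A} implies~\eqref{it:nlp}.
Assume~\eqref{it:nlp}, fix $v$, and list the pairs $m \ne n$ as a sequence. At the
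$j$th pair $(m,n)$, use~\eqref{it:nlp} to choose an infinite path $y$ with range
$s(\lambda_{j-1})$ (range $v$ if $j = 1$) and $p \ge \one$ such that
$y(m,m+p) \ne y(n,n+p)$. Put $\lambda_j = y(0,m+n+p)$. Some shift of
$x = \lambda_1\lambda_2\cdots$ begins with $\lambda_j$, so $\sigma^m$ and
$\sigma^n$ differ at that shift. As shifts commute, $\sigma^m(x) \ne \sigma^n(x)$.
\end{proof}

\begin{lemma}\label{lem:orthogonal}
Suppose that $\Lambda$ has no local periodicity. For each vertex $v$ and finite
$G \subseteq \Lambda v$ there is $\lambda \in v\Lambda$ such that
$s_{\mu\lambda}^* s_{\nu\lambda} = 0$ for all distinct $\mu, \nu \in G$.
Consequently
\begin{equation}\label{eq:pythagoras}
\Big(\sum_{\mu \in G} \eta_\mu s_{\mu\lambda}\Big)^*
\Big(\sum_{\mu \in G} \eta_\mu s_{\mu\lambda}\Big)
= \|\eta\|_2^2\, s_{s(\lambda)} \qquad\text{for all } \eta \in \CC^G.
\end{equation}
\end{lemma}
\begin{proof}
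The relation $s_{\mu\lambda}^* s_{\nu\lambda} = 0$ survives when $\lambda$ is
extended. So we may start from $\lambda = v$ and deal with the pairs one at a
time. Given the current $\lambda$ and a pair $\mu \ne \nu$, unique factorisation
gives $\mu\lambda \ne \nu\lambda$. By Lemma~\ref{lem:equiv} there is $x$ with
$\mu\lambda x \ne \nu\lambda x$. These infinite paths have distinct initial
segments $\alpha$ and $\beta$ of some degree $p$. Put $\lambda' = \lambda x(0,p)$.
Then $\mu\lambda'$ begins with $\alpha$ and $\nu\lambda'$ begins with $\beta$.
Since $s_\alpha^* s_\beta = 0$, we get $s_{\mu\lambda'}^* s_{\nu\lambda'} = 0$.
Equation~\eqref{eq:pythagoras} now follows from (CK3).
\end{proof}

Each hypothesis of the theorem corresponds to a property of ideals. We treat
cofinality first.

\begin{prop}\label{prp:cofinal}
The following are equivalent.
\begin{enumerate}
\item\label{it:cofinal} $\Lambda$ is cofinal.
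\item\label{it:full} No proper ideal of $C^*(\Lambda)$ contains a vertex
    projection.
\end{enumerate}
\end{prop}
\begin{proof}
\eqref{it:cofinal}$\implies$\eqref{it:full}. Let $I$ be a proper ideal. Since
$s_\lambda = s_\lambda s_{s(\lambda)}$, there is a vertex $w$ with $s_w \notin I$.
By (CK4), some $\lambda \in w\Lambda^{\one}$ has $s_\lambda \notin I$, and then
$s_{s(\lambda)} \notin I$. Repeating this produces $x \in \Lambda^\infty$ with
$s_{x(j\one)} \notin I$ for all $j \in \NN$. Let $v$ be any vertex. Cofinality
gives a path in some $v\Lambda x(n)$, and extending it along $x$ gives
$\alpha \in v\Lambda x(j\one)$ for some $j$. As
$s_\alpha^* s_v s_\alpha = s_{x(j\one)} \notin I$, we have $s_v \notin I$.

\eqref{it:full}$\implies$\eqref{it:cofinal}. Fix $v \in \Lambda^0$ and
$x \in \Lambda^\infty$, and let
\[
O = \{y \in \Lambda^\infty : \sigma^m(y) = \sigma^n(x)
      \text{ for some } m, n \in \NN^k\}.
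\]
This set is closed under adding and deleting initial segments, so $\pi_S$ restricts
to a nonzero representation on $\ell^2(O)$. By~\eqref{it:full} its kernel does not
contain $s_v$, so some $y \in O$ has range $v$. If $\sigma^m(y) = \sigma^n(x)$,
then $y(0,m) \in v\Lambda x(n)$.
\end{proof}

The first implication in the next result is the Cuntz--Krieger uniqueness theorem.
Appendix~\ref{app:example} illustrates its proof with a small example.

\begin{prop}\label{prp:aperiodic}
The following are equivalent.
\begin{enumerate}
\item\label{it:aper} $\Lambda$ has no local periodicity.
\item\label{it:vertex} Each nonzero ideal of $C^*(\Lambda)$ contains a vertex
    projection.
\item\label{it:faithful} $\pi_S$ is injective.
\end{enumerate}
\end{prop}
\begin{proof}
\eqref{it:aper}$\implies$\eqref{it:vertex}. Let $I$ be an ideal containing no
vertex projection, and let $q$ be the quotient map. Let $a$ be a finite linear
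combination of words $t_1 \cdots t_j$, where each letter $t_i$ is $s_{\alpha_i}$
or $s_{\alpha_i}^*$ for some path $\alpha_i$. Such elements are dense, so $I = 0$
will follow once we show that $\|a\| \le \|q(a)\|$.

\emph{The matrix.} Choose $L \in \NN$ such that $\sum_i d(\alpha_i) \le L\one$ for
each word in $a$, and a finite nonempty $V \subseteq \Lambda^0$ with
$a = a\sum_{v \in V} s_v$. Fix $N \ge 1$ and put
\[
B = \{L, \dots, L+N-1\}^k, \qquad
X = \{\nu \in \Lambda : r(\nu) \in V,\ d(\nu) \in B\}.
\]
The set $X$ is finite and nonempty. Multiply $s_\nu$, for $\nu \in X$, on the left
by one of the words, a letter at a time. Each letter gives zero, or adds
$\alpha_i$ to the front of the current path, or deletes $\alpha_i$ from the front.
Here \eqref{eq:cancel} always applies, because the current path has degree at least
$L\one - \sum_{l > i} d(\alpha_l) \ge d(\alpha_i)$. The source never changes, and
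the degree grows by at most $L\one$ in all. Hence there are a finite set
$Y \supseteq X$ of paths with degrees in $\{0, \dots, 2L+N-1\}^k$ and a scalar
$Y \times X$ matrix $C = C_N = (c_{\mu\nu})$ such that
\begin{equation}\label{eq:matrix}
a s_\nu = \sum_{\mu \in Y} c_{\mu\nu} s_\mu \quad (\nu \in X),
\qquad c_{\mu\nu} = 0 \text{ unless } s(\mu) = s(\nu).
\end{equation}
We write $\|C\|$ for its operator norm from $\ell^2(X)$ to $\ell^2(Y)$.

\emph{The upper bound.} For each $n \in B$, (CK4) gives
$a = \sum_{\nu \in X \cap \Lambda^n} a s_\nu s_\nu^*$. Summing over $B$, we obtain
\[
N^k a = \sum_{\mu \in Y,\ \nu \in X} c_{\mu\nu} s_\mu s_\nu^* = R_Y\, C\, R_X^*,
\]
where $R_Z$ denotes the row matrix $(s_\mu)_{\mu \in Z}$. Now
$R_Z R_Z^* = \sum_{\mu \in Z} s_\mu s_\mu^*$ is a sum of projections, one for each
degree occurring in $Z$. So $\|R_X\|^2 \le N^k$ and $\|R_Y\|^2 \le (N+2L)^k$, and
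\[
\|a\| \le (1 + 2L/N)^{k/2}\, \|C\|.
\]

\emph{The lower bound.} By~\eqref{eq:matrix}, $C$ is block diagonal with blocks
indexed by source vertices. So there are a vertex $v$ and a unit vector $\eta$
supported on $Xv$ with $\|C\eta\|_2 = \|C\|$, and $C\eta$ is supported on $Yv$. Take
$\lambda$ from Lemma~\ref{lem:orthogonal} for $G = Yv$, and put
\[
b = \sum_{\nu \in Xv} \eta_\nu s_{\nu\lambda}, \qquad\text{so that}\qquad
ab = \sum_{\mu \in Yv} (C\eta)_\mu s_{\mu\lambda}.
\]
By~\eqref{eq:pythagoras}, $b^*b = s_{s(\lambda)}$ and
$(ab)^*(ab) = \|C\|^2 s_{s(\lambda)}$. Since $q(s_{s(\lambda)})$ is a nonzero
projection,
\[
\|C\| = \|q(ab)\| \le \|q(a)\|.
\]
The two bounds give~\eqref{eq:sandwich}, and letting $N \to \infty$ yields
$\|a\| \le \|q(a)\|$.

\eqref{it:vertex}$\implies$\eqref{it:faithful}. The ideal $\ker\pi_S$ contains no
vertex projection.

\eqref{it:faithful}$\implies$\eqref{it:aper}. If~\eqref{it:aper} fails, then
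Lemma~\ref{lem:equiv} gives distinct paths $\mu,\nu$ with a common source $v$ such
that $\mu x = \nu x$ for all $x \in v\Lambda^\infty$. Thus $S_\mu = S_\nu$, and
$d(\mu) \ne d(\nu)$ by unique factorisation. Choose $z \in \TT^k$ with
$z^{d(\mu)} \ne z^{d(\nu)}$, where $z^n = \prod_i z_i^{n_i}$. The operators
$z^{d(\lambda)} S_\lambda$ satisfy (CK1)--(CK4), and the representation they
define takes different values at $s_\mu$ and $s_\nu$. So $s_\mu - s_\nu$ is a
nonzero element of $\ker\pi_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Vertex projections are nonzero. So $C^*(\Lambda)$ is simple exactly when every
nonzero ideal contains a vertex projection and no proper ideal does. By
Propositions \ref{prp:aperiodic} and~\ref{prp:cofinal}, the first condition says
that $\Lambda$ has no local periodicity and the second that $\Lambda$ is cofinal.
\end{proof}

\appendix
\section{One loop and two loops}\label{app:example}

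This example, which the proof does not rely on, shows where aperiodicity enters.
Let $\Lambda$ be a $1$-graph with one vertex, let $e$ be a loop, and take
$a = 1 + s_e$ and $L = 1$. Then $a s_{e^j} = s_{e^j} + s_{e^{j+1}}$. The unit
vector $\eta$ with entries $N^{-1/2}$ at $e, e^2, \dots, e^N$ therefore satisfies
\[
C_N\eta = N^{-1/2}(1, 2, \dots, 2, 1), \qquad \|C_N\eta\|_2^2 = 4 - 2/N.
\]

Suppose that there is a second loop $f$. The isometries $s_{e^j f}$ have orthogonal
ranges, so $b = N^{-1/2}\sum_{j=1}^N s_{e^j f}$ is an isometry and
$(ab)^*(ab) = (4 - 2/N)1$. Hence $a$ has norm $2$ in every nonzero quotient.

If $e$ is the only loop, the upper bound in~\eqref{eq:sandwich} still holds, as its
proof did not use aperiodicity. But no $\lambda$ gives the $s_{e^j\lambda}$
orthogonal ranges, and the lower bound fails: the character $s_e \mapsto -1$ kills
$a$.

\end{document}
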